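\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[square]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\toP}{\overset{\mathbb P}{\to}}

\title{A Short Proof That Local Graph Features Predict Epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an epidemic in which each infected node passes the disease to each neighbor independently with probability $p$. Alimohammadi, Borgs and Saberi proved that on large-set expanders with a local weak limit, the chance of an outbreak and the fraction of nodes it reaches both converge to the survival probability $\zeta(p)$ of percolation on the limit, provided $\zeta$ is continuous at $p$. Their proof imports two theorems about the giant component.

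How much of this machinery is needed? We give a short proof that imports neither theorem. It also avoids Menger's theorem and the union bound over partitions, on which the earlier sprinkling arguments rest. In their place is a single count: we test short paths between large components one at a time, and since few tests can succeed, few are ever made. In a separate section, which the main proof does not use, we show that $\zeta$ is always continuous, as the same authors conjectured.
\end{abstract}

{\footnotesize\textbf{Keywords:} Epidemics, percolation, giant component, local weak convergence, expanders.}

\section{Introduction}

A forecast of an epidemic must usually be made from a small part of the contact network. \citet{ABS22} showed that on a well-connected network a small part is enough: simulating the infection near a bounded number of random nodes predicts both the likelihood and the size of an outbreak. The difficulty is to explain why infections that survive locally all end up reaching the same set of nodes. We give an elementary explanation. We first recall the setting and the two main theorems of that paper.

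\vspace{5pt}
{\em Epidemics and percolation:} In the SIR model with constant recovery time, an infected node gets one chance to infect each susceptible neighbor, and these attempts succeed independently with probability $p$. Write $G(p)$ for the random spanning subgraph of $G$ that retains each edge independently with probability $p$. Let $C(v)$ be the component of $v$ in $G(p)$, and let $C_1$ be a largest component. Throughout, $G_n$ is a possibly random graph on $n$ nodes.

\vspace{5pt}
{\em Local weak limit:} Let $B_k(v)$ be the subgraph induced by the nodes within distance $k$ of $v$. A function $f(G,v)$ of a rooted graph is $k$-local if it depends only on the rooted isomorphism class of $B_k(v)$. Let $\mu$ be a non-random law on connected, locally finite rooted graphs $(G,o)$. The sequence $\{G_n\}$ converges in probability in the local weak sense to $\mu$ if
\begin{equation}\label{eq:lwc}
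\frac1n\sum_{v\in V(G_n)}f(G_n,v)\toP \EE_\mu[f(G,o)]
\end{equation}
for every $k$ and every bounded $k$-local $f$. Put
\[
\zeta_k(p)=\EE_\mu\big[\PP_{G(p)}(|C(o)|\ge k)\big],\qquad
\zeta(p)=\EE_\mu\big[\PP_{G(p)}(|C(o)|=\infty)\big],
\]
so that $\zeta_k(p)\downarrow\zeta(p)$ as $k\to\infty$. The limit $\mu$ is \emph{smooth at $p$} if $\zeta$ is continuous at $p$.

\vspace{5pt}
{\em Large-set expansion:} For $\epsilon\in(0,1/2)$, a graph on $n$ nodes is an $(\alpha,\epsilon,\bar d)$ large-set expander if it has at most $\bar dn/2$ edges, and at least $\alpha|A|$ edges leave every node set $A$ with $\epsilon n\le|A|\le n/2$. The sequence $\{G_n\}$ is a \emph{large-set expander sequence with bounded average degree} if there are $\alpha>0$ and $\bar d<\infty$ such that, for each $\epsilon\in(0,1/2)$, the graph $G_n$ is an $(\alpha,\epsilon,\bar d)$ large-set expander with probability tending to one.

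\vspace{5pt}
\textbf{The size of an outbreak.} Infect one uniformly random node of $G_n$, and let $\mathcal N$ count the nodes that are ever infected.

\begin{theorem}[{\citealp[Theorem 1.1]{ABS22}}]\label{thm:outbreak}
Suppose that $\{G_n\}$ is a large-set expander sequence with bounded average degree, that it converges in probability in the local weak sense to $\mu$, and that $\mu$ is smooth at $p\in[0,1]$.
\begin{enumerate}
\item If $\omega(n)\to\infty$ and $\omega(n)/n\to0$, then $\PP\big(\omega(n)\le\mathcal N\le n/\omega(n)\big)\to0$.
\item Let $\chi_p$ equal $\zeta(p)$ with probability $\zeta(p)$, and $0$ otherwise. Then $\mathcal N/n$ converges weakly in probability to $\chi_p$. That is, $\EE[f(\mathcal N/n)\mid G_n]\toP\EE[f(\chi_p)]$ for every continuous $f:[0,1]\to\mathbb R$.
\end{enumerate}
\end{theorem}

Here is the idea of our proof. Percolate at a parameter slightly below $p$. There are at most $n/k$ components with $k$ or more nodes. Now expose the remaining randomness one short path at a time, always choosing a fresh path between two such components that have not yet merged. Each test succeeds with probability bounded below, and each success is a merger. So we run out of paths after $O(n/k)$ tests on average, having exposed a tiny fraction of the edges. In an expander, this can happen only if one component has absorbed almost all nodes of the others.

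The only outside result we use, apart from the inequalities of Markov and Chebyshev, is the Efron--Stein variance bound.

\vspace{5pt}
\textbf{Predicting the outbreak from samples.} The second theorem concerns the following procedure.

\begin{algo}\label{alg}
Given $k$, pick a uniformly random node $v$ and run the epidemic from $v$ inside $B_k(v)$. Output $1$ if at least $k$ nodes are ever infected, and $0$ otherwise.
\end{algo}

Write $\widetilde{\mathcal N}(k,q)$ for the mean output of $q$ independent runs on $G_n$.

\begin{theorem}[{\citealp[Theorem 1.2]{ABS22}}]\label{thm:alg}
Under the hypotheses of Theorem~\ref{thm:outbreak}, for each $\epsilon>0$ there are integers $k_\epsilon$ and $q_\epsilon$ such that, for all sufficiently large $n$,
\[
\PP\big(|\widetilde{\mathcal N}(k_\epsilon,q_\epsilon)-\zeta(p)|\ge\epsilon\big)\le\epsilon .
\]
\end{theorem}

Section~\ref{sec:proof} contains the complete proofs of both theorems.

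\subsection{Application: Removing the Smoothness Assumption}

The deterministic lemma behind our proof has a second use. Combined with a classical percolation estimate, it settles a conjecture made in Section~4 of \citet{ABS22}.

\begin{theorem}\label{thm:smooth}
If a large-set expander sequence with bounded average degree converges in probability in the local weak sense to $\mu$, then $\zeta$ is continuous on $[0,1]$. Consequently, Theorems~\ref{thm:outbreak} and~\ref{thm:alg} hold for every $p$ without the smoothness assumption.
\end{theorem}

In particular, the separate continuity proofs for motif-based models in that paper are no longer needed. Theorem~\ref{thm:smooth} is proved in Section~\ref{sec:smooth} and plays no part in Section~\ref{sec:proof}.

\subsection{Other Related Work}

\paragraph{The giant in an expander.}
The original proof of Theorem~\ref{thm:outbreak} quotes the law of large numbers for the giant from \citet{ABS23} and a locality criterion from \citet{vdH}. The first of these uses sprinkling, which goes back to \citet{AKS} and was applied to expanders by \citet{AlBS}, \citet{BNP}, \citet{KLS} and \citet{RS}.

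The closest earlier argument, and the shortest we know, is in Section~2.1 of \citet{KLS}. For any two big families of components, it finds linearly many edge-disjoint paths by Menger's theorem and discards the long ones. It then shows that all remaining paths fail with exponentially small probability, and takes a union bound over all pairs of families. We keep the sprinkling, and the ordering of components in Lemma~\ref{lem:classes} is a version of their greedy grouping. Our simplification is that we need only one path at a time. Breadth-first search finds it, and a first moment replaces the exponential estimate and the union bound. The price is a failure probability of order $1/k$ rather than an exponentially small one, which is enough here.

Bounding a number of trials by the number of possible mergers is the idea of the sampling lemma of \citet{KKT} for minimum spanning trees. Bounded differences are used as in Lemma~\ref{lem:lln} by \citet{BNP} and, without a degree bound, by \citet{BR}.

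\paragraph{Continuity of the survival probability.}
The final version of \citet{ABS23} proves that $\zeta$ is continuous except possibly at the percolation threshold. It extends an ergodicity theorem of \citet{Sarkar} and applies the theory of unimodular networks of \citet{AL}. That theory also excludes critical percolation on extremal non-amenable networks, which suggests another route to Theorem~\ref{thm:smooth}; we do not pursue it.

Our Lemma~\ref{lem:twoarm} is a finite-graph form of the two-arm estimate of \citet{AKN} and the two-ghost inequality of \citet{Hut}. The passage from edges to paths follows the latter paper, and the square-root bound in the proof is the decision-tree argument of \citet{OS}.

\section{Proof of the Locality of Outbreaks}\label{sec:proof}

Section~\ref{sec:coupling} restates the problem in terms of percolation and counts the nodes in large components. Section~\ref{sec:giant} shows that almost all of these nodes lie in one component. The two theorems follow in Sections~\ref{sec:atoms} and~\ref{sec:alg}.

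\subsection{From Infections to Percolation}\label{sec:coupling}

At most one transmission is ever attempted along an edge. We may therefore toss one coin per edge in advance. The successful edges form $G_n(p)$, and an epidemic started at $v$ infects exactly $C(v)$. Thus $\mathcal N=|C(v)|$ for a uniform node $v$ independent of the percolation.

Given $k$, call a component \emph{large} if it has at least $k$ nodes. Let $Z_k(p)$ be the number of nodes in large components of $G_n(p)$.

\begin{lemma}\label{lem:lln}
Let $\{G_n\}$ be as in Theorem~\ref{thm:outbreak}. For every $k$ and every $p\in[0,1]$, both $\EE[Z_k(p)\mid G_n]/n$ and $Z_k(p)/n$ converge in probability to $\zeta_k(p)$.
\end{lemma}

\begin{proof}
We have $|C(v)|\ge k$ exactly when $v$ belongs to a retained tree with $k$ nodes, and any such tree lies in $B_k(v)$. So $\PP_{G(p)}(|C(v)|\ge k)$ is $k$-local, and the first limit is an instance of \eqref{eq:lwc}.

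By the Efron--Stein inequality \citep[Corollary 3.2]{BLM}, a function of $m$ independent variables that moves by at most $c$ when one variable changes has variance at most $mc^2/4$. Inserting an edge moves $Z_k(p)$ by at most $2k$, since it can only affect components with fewer than $k$ nodes at its two ends. Hence $\operatorname{Var}(Z_k(p)\mid G_n)\le k^2|E(G_n)|$, which is at most $k^2\bar dn/2$ with probability tending to one. Chebyshev's inequality gives the second limit.
\end{proof}

\subsection{Merging the Large Components}\label{sec:giant}

In the next two lemmas, $G$ is a fixed $(\alpha,\epsilon,\bar d)$ large-set expander on $n$ nodes, and
\[
L=\lceil \bar d/(\alpha\epsilon)\rceil .
\]
Call a path \emph{short} if it has at most $L$ edges. For an edge set $R$, let $G-R$ be $G$ with the edges of $R$ deleted.

\begin{lemma}\label{lem:classes}
Let $R$ be a set of at most $\alpha\epsilon n/2$ edges, and let a node set $U$ be partitioned into classes. If no short path in $G-R$ joins two different classes, then the largest class has at least $|U|-2\epsilon n$ nodes.
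\end{lemma}

\begin{proof}
We may assume $|U|>2\epsilon n$. List $U$ class by class. Let $A$ consist of the first $\lceil\epsilon n\rceil$ nodes of the list, and $B$ of the last $\lceil\epsilon n\rceil$. Let $S_i$ be the set of nodes within distance $i$ of $A$ in $G-R$.

Suppose that $S_L$ misses $B$. For $0\le i\le L$, both $S_i$ and its complement then have at least $\epsilon n$ nodes. So at least $\alpha\epsilon n$ edges leave $S_i$, and at least $\alpha\epsilon n/2$ of them are outside $R$. These edges run from distance $i$ to distance $i+1$, so they are different for different $i$. This gives $(L+1)\alpha\epsilon n/2>\bar dn/2$ edges, which is too many.

Hence a short path in $G-R$ joins $A$ to $B$, and its ends lie in the same class. That class is an interval of the list meeting both $A$ and $B$, so it omits at most $2(\lceil\epsilon n\rceil-1)<2\epsilon n$ nodes of $U$.
\end{proof}

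\begin{lemma}\label{lem:test}
Let $H$ be a spanning subgraph of $G$, let $U$ be the set of nodes in large components of $H$, and let $\delta\in(0,1]$. With probability at least $1-2L/(\alpha\epsilon\delta^Lk)$, the graph $H\cup G(\delta)$ has a component with at least $|U|-2\epsilon n$ nodes.
\end{lemma}

\begin{proof}
We expose $G(\delta)$ gradually. Let $R$ be the set of edges exposed so far, initially empty. Partition $U$ into classes according to the components of $H$ together with the edges found so far to be in $G(\delta)$. As long as some short path in $G-R$ joins two different classes, \emph{test} the first such path in a fixed order, by exposing all its edges. Every test enlarges $R$, so the procedure stops.

A test \emph{succeeds} if the whole path is in $G(\delta)$. The path was unexposed, so this has probability at least $\delta^L$ given the past. Each success merges classes, classes never split, and there are at most $n/k$ of them at the start. Therefore
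\[
\frac nk\ \ge\ \sum_{t\ge1}\PP(\text{test $t$ is made and succeeds})\ \ge\ \delta^L\,\EE[\text{number of tests}] .
\]
So the final set $R$ satisfies $\EE|R|\le Ln/(\delta^Lk)$. By Markov's inequality, $|R|\le\alpha\epsilon n/2$ with the stated probability. In that case Lemma~\ref{lem:classes} applies to the final classes, each of which lies in one component of $H\cup G(\delta)$.
\end{proof}

\begin{proposition}\label{prop:giant}
Under the hypotheses of Theorem~\ref{thm:outbreak}, the largest component of $G_n(p)$ satisfies $|C_1|/n\toP\zeta(p)$.
\end{proposition}

\begin{proof}
For every $k$ we have $|C_1|\le Z_k(p)+k$. The upper bound thus follows from Lemma~\ref{lem:lln} and $\zeta_k(p)\downarrow\zeta(p)$.

For the lower bound we may assume $p>0$, since $\zeta(0)=0$. Fix $\epsilon\in(0,1/2)$. By smoothness, there is $p'<p$ with $\zeta(p')\ge\zeta(p)-\epsilon$. Generate $G_n(p)$ as the union of $H=G_n(p')$ and an independent $G_n(\delta)$, where $\delta=(p-p')/(1-p')$. For fixed $k$, with probability tending to one, $G_n$ is an $(\alpha,\epsilon,\bar d)$ large-set expander and, by Lemma~\ref{lem:lln},
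\[
Z_k(p')/n\ge\zeta_k(p')-\epsilon\ge\zeta(p)-2\epsilon .
\]
Applying Lemma~\ref{lem:test} conditionally on $G_n$ and $H$ gives
\[
\limsup_{n\to\infty}\PP\big(|C_1|/n<\zeta(p)-4\epsilon\big)\le\frac{2L}{\alpha\epsilon\delta^Lk}.
\]
Now let $k\to\infty$.
\end{proof}

\subsection{The Two Atoms of the Outbreak Size}\label{sec:atoms}

\begin{proof}[Proof of Theorem~\ref{thm:outbreak}]
The number of nodes in large components other than $C_1$ is $Y_k=\max(Z_k(p)-|C_1|,0)$. By Lemma~\ref{lem:lln}, Proposition~\ref{prop:giant} and bounded convergence,
\begin{equation}\label{eq:Y}
\lim_{k\to\infty}\lim_{n\to\infty}\EE[Y_k]/n=\lim_{k\to\infty}\big(\zeta_k(p)-\zeta(p)\big)=0 .
\end{equation}

For part 1, take $n$ so large that $\omega(n)\ge k$. Among the nodes $v$ with $\omega(n)\le|C(v)|\le n/\omega(n)$, at most $n/\omega(n)$ lie in $C_1$ and at most $Y_k$ lie outside it. So the probability in question is at most $1/\omega(n)+\EE[Y_k]/n$, and \eqref{eq:Y} applies.

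For part 2, put $X=|C_1|/n$. Separating $C_1$, the other large components, and the rest gives
\[
\Big|\frac1n\sum_v f\Big(\frac{|C(v)|}{n}\Big)-Xf(X)-(1-X)f(0)\Big|
\le 2\|f\|_\infty\frac{Y_k}{n}+\max_{0\le t\le k/n}|f(t)-f(0)| .
\]
By \eqref{eq:Y} and $X\toP\zeta(p)$, the average over $v$ converges in $L^1$ to
\[
\zeta(p)f(\zeta(p))+(1-\zeta(p))f(0)=\EE[f(\chi_p)] .
\]
So does its conditional expectation given $G_n$, which is $\EE[f(\mathcal N/n)\mid G_n]$.
\end{proof}

\subsection{Accuracy of Algorithm~\ref{alg}}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Choose $k$ with $\zeta_k(p)-\zeta(p)<\epsilon/3$, and let $q=\lceil5/\epsilon^3\rceil$. As in Lemma~\ref{lem:lln}, confining the epidemic to $B_k(v)$ does not change whether it reaches $k$ nodes. Given $G_n$, the outputs are therefore independent Bernoulli variables with mean $\theta_n=\EE[Z_k(p)\mid G_n]/n$. Chebyshev's inequality gives
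\[
\PP\big(|\widetilde{\mathcal N}(k,q)-\theta_n|\ge\epsilon/3\big)\le\frac{9}{4q\epsilon^2}\le\frac\epsilon2 .
\]
By Lemma~\ref{lem:lln}, $\PP(|\theta_n-\zeta_k(p)|\ge\epsilon/3)\le\epsilon/2$ for large $n$. The triangle inequality finishes the proof.
\end{proof}

\section{Proof of the Continuity of the Survival Probability}\label{sec:smooth}

We now prove Theorem~\ref{thm:smooth}. We first show that in any finite graph, two distinct large components rarely come close to each other. Lemma~\ref{lem:classes} then shows that $\zeta_k\to\zeta$ uniformly away from $p=0$.

\subsection{Large Components Are Rarely Close}

Call a pair of nodes \emph{split} if they lie in two different large components of $G(p)$.

\begin{lemma}\label{lem:twoarm}
Let $G$ be any graph on $n$ nodes, let $p\in(0,1]$, and let $k\ge1$. There are edge weights $I(e)\ge0$ with $\sum_eI(e)\le2n/(p\sqrt k)$ such that, for every path $\gamma$ with $\ell\ge1$ edges,
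\[
\PP(\text{the ends of $\gamma$ are split})\le p^{1-\ell}\sum_{e\in\gamma}I(e).
\]
\end{lemma}

\begin{proof}
For a spanning subgraph $H$ with components $C$, define
\[
F(H)=\sum_{C}\min\Big(1,\frac{|C|}{k}\Big)=\sum_v\frac1{\max(k,|C(v)|)} .
\]
By the first formula, adding an edge never raises $F$, and lowers it by $1$ if the edge joins two large components. Let $H=G(p)$ and $I(e)=\EE[F(H)-F(H+e)]$.

Add the edges $e_1,\dots,e_\ell$ of $\gamma$ to $H$ in turn. If the ends of $\gamma$ are split, some step lowers $F$ by $1$. The graph before step $i$ has the law of $H$ conditioned to contain $e_1,\dots,e_{i-1}$, an event of probability $p^{i-1}$. So the expected drop at step $i$ is at most $p^{1-i}I(e_i)$. This proves the bound for paths.

To bound the total weight, put $X_e=\mathbf 1_{e\in H}-p$, so that $pI(e)=-\EE[F(H)X_e]$. Since
\[
\frac1{\max(k,s)}=\frac1k-\sum_{j\ge k}\frac{\mathbf 1_{s>j}}{j(j+1)},
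\]
the second formula for $F$ gives
\begin{equation}\label{eq:layers}
p\sum_eI(e)=\sum_v\sum_{j\ge k}\frac1{j(j+1)}\,\EE\Big[\mathbf 1_{|C(v)|>j}\sum_eX_e\Big].
\end{equation}

Fix $v$ and $j$. Grow a tree in $H$ from $v$ by querying, one at a time, unqueried edges of $G$ that lead from the tree to a node outside it. Stop when the tree has $j$ edges or no such edge is left, and let $Q$ be the set of queried edges. The answers determine whether $|C(v)|>j$, and given the answers, each unqueried $X_e$ still has mean zero. We may therefore restrict the inner sum in \eqref{eq:layers} to $e\in Q$.

This restricted sum is a martingale stopped at a bounded time, with second moment $p(1-p)\EE|Q|$. Also $p\,\EE|Q|\le j$, because $p\,\EE|Q|$ is the expected number of positive answers. By Cauchy--Schwarz, the expectation in \eqref{eq:layers} is at most $\sqrt j$. Finally,
\[
\sum_{j\ge k}\frac{\sqrt j}{j(j+1)}\le\sum_{j\ge k}2\Big(\frac1{\sqrt j}-\frac1{\sqrt{j+1}}\Big)=\frac2{\sqrt k}. \qedhere
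\]
\end{proof}

\subsection{Uniform Convergence of the Local Approximations}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix $\epsilon\in(0,1/2)$, and let $L$ be as in Section~\ref{sec:giant}. The limit is locally finite, so there is $D$ with $\mu(|B_{2L}(o)|>D)<\epsilon$. Call a node $v$ \emph{light} if $B_{2L}(v)$ has at most $D$ nodes. With probability tending to one, $G_n$ is an $(\alpha,\epsilon,\bar d)$ large-set expander in which all but at most $\epsilon n$ nodes are light. Condition on such a $G_n$, and let $p\in(0,1]$.

For each pair of distinct light nodes within distance $L$, fix a short path between them. An edge lies on at most $D^2$ of these paths: if $x$ is an end of one path through the edge, then the ends of all such paths lie in $B_{2L}(x)$. By Lemma~\ref{lem:twoarm}, the number $T$ of these pairs that are split satisfies
\[
\EE[T\mid G_n]\le\frac{2D^2n}{p^L\sqrt k}.
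\]

Take the light nodes in large components of $G_n(p)$, and remove one node from each of the $T$ split pairs. Partition the remaining set $U$ by component. No short path joins two classes, so Lemma~\ref{lem:classes} with $R=\emptyset$ gives, for every $j$,
\[
Z_k(p)-T-3\epsilon n\ \le\ |C_1|\ \le\ Z_j(p)+j .
\]
Divide by $n$, take expectations, and let $n\to\infty$ using Lemma~\ref{lem:lln}, whose proof does not involve smoothness. Letting $j\to\infty$ then yields
\[
0\le\zeta_k(p)-\zeta(p)\le3\epsilon+\frac{2D^2}{p^L\sqrt k}.
\]
Neither $D$ nor $L$ depends on $p$ or $k$. Hence $\zeta_k\to\zeta$ uniformly on $[p_0,1]$ for every $p_0>0$.

For a fixed locally finite graph, $\PP_{G(p)}(|C(o)|\ge k)$ is a polynomial in $p$ with values in $[0,1]$. So each $\zeta_k$ is continuous by bounded convergence, and $\zeta$ is continuous on $(0,1]$. At zero, $0\le\zeta(p)\le\zeta_2(p)\to\zeta_2(0)=0$ as $p\to0$.
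\end{proof}

\section{Future Work}

With random recovery times, transmissions form a directed graph with dependent edges. A successful test then need not merge two classes, and it would be interesting to find another quantity that limits the number of successes. It would also be useful to know the best dependence of $k_\epsilon$ on $\epsilon$, since the bounds above are exponential in $L$.

\begin{thebibliography}{99}
\small
\bibitem[Aizenman et~al.(1987)]{AKN} M.~Aizenman, H.~Kesten and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111, 1987.

\bibitem[Ajtai et~al.(1982)]{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2, 1982.

\bibitem[Aldous and Lyons(2007)]{AL} D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.

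\bibitem[Alimohammadi et~al.(2022)]{ABS22} Y.~Alimohammadi, C.~Borgs and A.~Saberi. Algorithms using local graph features to predict epidemics. \emph{Proc. SODA}, 2022. arXiv:2110.08961.

\bibitem[Alimohammadi et~al.(2023)]{ABS23} Y.~Alimohammadi, C.~Borgs and A.~Saberi. Locality of random digraphs on expanders. \emph{Ann. Probab.} 51, 2023. arXiv:2103.09952.

\bibitem[Alon et~al.(2004)]{AlBS} N.~Alon, I.~Benjamini and A.~Stacey. Percolation on finite graphs and isoperimetric inequalities. \emph{Ann. Probab.} 32, 2004.

\bibitem[Benjamini et~al.(2011)]{BNP} I.~Benjamini, A.~Nachmias and Y.~Peres. Is the critical percolation probability local? \emph{Probab. Theory Related Fields} 149, 2011.

\bibitem[Bollob\'as and Riordan(2015)]{BR} B.~Bollob\'as and O.~Riordan. An old approach to the giant component problem. \emph{J. Combin. Theory Ser. B} 113, 2015.

\bibitem[Boucheron et~al.(2013)]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

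\bibitem[van der Hofstad(2021)]{vdH} R.~van der Hofstad. The giant in random graphs is almost local. arXiv:2103.11733, 2021.

\bibitem[Hutchcroft(2020)]{Hut} T.~Hutchcroft. Locality of the critical probability for transitive graphs of exponential growth. \emph{Ann. Probab.} 48, 2020.

\bibitem[Karger et~al.(1995)]{KKT} D.~R. Karger, P.~N. Klein and R.~E. Tarjan. A randomized linear-time algorithm to find minimum spanning trees. \emph{J. ACM} 42, 1995.

\bibitem[Krivelevich et~al.(2020)]{KLS} M.~Krivelevich, E.~Lubetzky and B.~Sudakov. Asymptotics in percolation on high-girth expanders. \emph{Random Structures Algorithms} 56, 2020. arXiv:1803.11553.

\bibitem[O'Donnell and Servedio(2007)]{OS} R.~O'Donnell and R.~A. Servedio. Learning monotone decision trees in polynomial time. \emph{SIAM J. Comput.} 37, 2007.

\bibitem[Ren and Sun(2022)]{RS} M.~Ren and N.~Sun. Locality of critical percolation on expanding graph sequences. arXiv:2212.05943, 2022.

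\bibitem[Sarkar(2018)]{Sarkar} S.~Sarkar. A note on the local weak limit of a sequence of expander graphs. arXiv:1808.09073, 2018.
\end{thebibliography}

\end{document}
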